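# The Maximum Power of Quantum Thermal Machines Coupled by Vacuum Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nanomechanical resonators that interact through the Casimir force can work as a heat engine or as a refrigerator. We determine the best performance that any protocol can extract from such a device. The key result is a finite-time Clausius inequality for quantum Brownian motion with Ohmic friction. It holds for anharmonic potentials, arbitrary driving, and all temperatures and damping strengths, and it uses no master equation. The inequality limits the power at every efficiency, and the limit depends only on the temperatures and the damping rates. For weakly damped membranes, a sinusoidal modulation of the Casimir stiffness approaches the whole limiting curve, so its prefactor is optimal. With equal damping rates, this protocol approaches twice the power ceiling of a single-mode Otto cycle. We also obtain the optimal trade-off for the refrigerator.

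---

*Introduction.* A heat engine pays for power with efficiency. Curzon and Ahlborn (CA) quantified this for a reversible core attached to two reservoirs by finite thermal conductances [1]. For classical Markovian dynamics, such trade-offs have become theorems [2,3], and the CA curve is known to be optimal for a weakly damped classical oscillator [4]. Trade-offs have recently been extended to classical generalized Langevin equations [5]. The quantum case is less settled. Collective effects can relax the trade-off [6], while a Lieb–Robinson argument bounds the efficiency of fast engines in terms of the locality of their reservoirs [7]. Chun and Park derived a saturable bound for the harmonic Otto cycle under a Lindblad equation [8]. Shim and Yeo evaluated non-Markovian Brownian Otto cycles and found that their examples fall below it [9]. We know of no sharp bound that covers arbitrary quantum Brownian machines.

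Resonators coupled by vacuum forces make the question concrete. Terças, Ribeiro, Pezzutto and Omar proposed an Otto cycle on the lower polariton of a gold and a graphene membrane [10]. Assuming rotating-wave coupling, nearly adiabatic sweeps and complete thermalization, they found an efficiency near 71% at the optimum of that cycle. Energy transfer between resonators across a vacuum gap has since been reported [11,12], and an engine based on slow modulation of the gap has been proposed [13]. Both engine proposals examine one family of cycles. How much power can the device deliver when every protocol is allowed?

Here we answer this question. We prove a strengthened Clausius inequality for any quantum machine whose reservoirs exert Ohmic friction on massive coordinates. It implies that no such machine outperforms a CA engine whose conductances are the damping rates. We then show that the Casimir device can approach this limit at every efficiency, and that the same holds for refrigeration.

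*The Casimir machine and its reservoirs.* We set $\hbar=k_B=1$ and use mass-weighted coordinates. The machine Hamiltonian is

$$H(t)=\tfrac12\sum_{j=1}^n p_j^2+V(x,t).\tag{1}$$

The potential $V$ may be anharmonic and may depend on time in any way. It may also act on further degrees of freedom, whose energy it then includes. The only structural requirement is that it commute with every $x_j$.

Each $x_j$ is attached to its own Caldeira–Leggett reservoir at temperature $T_j>0$ [14,15]. The reservoir couples to $y_j=c_j(t)x_j$, where $c_j\ge0$ and $\gamma_j=c_j^2$ is the energy damping rate. The contacts may therefore be switched on and off. The Heisenberg equations are

$$\ddot x_j=-\partial_jV+c_j(\xi_j-\dot y_j).\tag{2}$$

The Gaussian noise obeys $[\xi_j(t),\xi_j(t')]=2i\delta'(t-t')$ and has symmetrized spectrum $\omega\coth(\omega/2T_j)$. It is coloured, so the reduced dynamics is not Markovian. The heat $Q_j$ is the mean energy lost by reservoir $j$.

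Strictly Ohmic friction needs an ultraviolet regulator. As in a path integral, we define the evolution by time slicing and send the step to zero (Supplemental Material, Sec. A).

For the device of Ref. [10], we keep one flexural mode of the cold gold membrane ($a$) and one of the hot graphene membrane ($b$). They share a spatial profile with zero mean and unit mean square, so the uniform Casimir pressure does not drive them. In the proximity approximation, and to second order in the displacements,

$$V=\tfrac12\sum_{j=a,b}\omega_j^2x_j^2+\frac{\kappa(t)}2\left(\frac{x_b}{\sqrt{M_b}}-\frac{x_a}{\sqrt{M_a}}\right)^2.\tag{3}$$

Here $M_j$ are the masses and $\kappa=\mathcal S E''(d)$, where $\mathcal S$ is the area and $E(d)\simeq C_3/d^3$ is the Casimir energy per unit area at gap $d(t)$. The upper bounds below do not rely on this expansion.

*Finite-time Clausius inequality.* Let the machine start in any state, uncorrelated with the thermal reservoirs, and run for a time $\tau$. We assume that its entropy is finite and that the $x_j$ keep finite second moments. Let $\Delta S$ be the change of its von Neumann entropy, and let $\Gamma_j=\int_0^\tau\gamma_j\,dt>0$. Our main result is that $Q_j<\Gamma_jT_j$ and

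$$\boxed{\;\Delta S\ \ge\ \sum_j\frac{Q_j}{T_j-Q_j/\Gamma_j}\;}\tag{4}$$

Each term exceeds $Q_j/T_j$ whenever $Q_j\neq0$. Equation (4) thus strengthens the Clausius inequality known for this setting [16].

The classical counterpart is due to Dechant and Sasa [3]. Their argument uses a Fokker–Planck equation and the relation $\dot Q=\gamma(T-\langle\dot x^2\rangle)$. Neither is available here, and the quantum $\langle\dot x^2\rangle$ diverges as the regulator is removed.

Instead, we prove that for all $\lambda_j\ge0$,

$$\sum_j\lambda_j^2\,\frac{Q_j}{T_j}\ \le\ \Delta S+\sum_j(\lambda_j-1)^2\,\Gamma_j.\tag{5}$$

Letting one $\lambda_j$ grow shows that $Q_j<\Gamma_jT_j$. The choice $\lambda_j=\Gamma_j/(\Gamma_j-Q_j/T_j)$ then gives Eq. (4).

The proof, in Secs. B and C, rests on causality. The field that leaves the machine at a given time commutes with everything that enters or leaves later. We may therefore estimate it from both the later input and the later output, and the estimation error bounds its conditional entropy. Averaging over operator orderings converts this error into $Q_j/T_j$ exactly, at any temperature.

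For one reservoir, Eq. (4) is a finite-time Landauer principle. Removing an entropy $\sigma>0$ from the machine requires $\Gamma>\sigma$ and releases at least $T\sigma/(1-\sigma/\Gamma)$ of heat.

In sustained operation, $\Delta S/\tau\to0$ and $Q_j/\tau\to J_j$. With $\gamma_j$ now denoting time averages, Eq. (5) gives

$$\frac{J_a}{T_a-J_a/\gamma_a}+\frac{J_b}{T_b-J_b/\gamma_b}\le0,\tag{6}$$

and both denominators are positive. If several modes see the same temperature, we give them the same $\lambda$, and their damping rates add. For stable, periodically driven harmonic machines with constant damping, including Eq. (3), Sec. D gives a second proof of Eq. (6) that needs no time slicing.

*Quantum Heat Engine.* The output power is $P=J_a+J_b$, which accounts for any work spent on switching the contacts. Put $J_a=-(1-\eta)J_b$, with $J_b>0$. Equation (6) becomes

$$\frac{T_a}{1-\eta}+\frac{J_b}{\gamma_a}\le T_b-\frac{J_b}{\gamma_b}.$$

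Hence every engine of efficiency $\eta$ obeys

$$P\le KT_b\,\frac{\eta(\eta_{\rm C}-\eta)}{1-\eta},\qquad K=\frac{\gamma_a\gamma_b}{\gamma_a+\gamma_b},\tag{7}$$

where $\eta_{\rm C}=1-T_a/T_b$. The right side is largest at $\eta_{\rm CA}=1-\sqrt{T_a/T_b}$, where it equals

$$P_{\max}=K\left(\sqrt{T_b}-\sqrt{T_a}\right)^2.\tag{8}$$

The strength of the Casimir force does not appear. It only affects how closely the limit can be approached.

To approach it, we leave both membranes attached to their reservoirs and move the gap so that

$$\kappa(t)=\kappa_0+\kappa_1\cos\nu t,\qquad \nu=\omega_b-\omega_a>0.$$

This is Kosloff's parametric engine [17], realized with the kind of Casimir modulation demonstrated in Ref. [12]. Phonons are exchanged with coupling $g=|\kappa_1|/(4\sqrt{M_aM_b\omega_a\omega_b})$, and each transferred phonon delivers the work $\nu$. At high quality factor (Sec. E),

$$\eta=1-\frac{\omega_a}{\omega_b},\qquad P=\frac{\mathcal C}{1+\mathcal C}\,K\nu\,(\bar n_b-\bar n_a),\tag{9}$$

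with $\mathcal C=4g^2/\gamma_a\gamma_b$ and $\bar n_j=(e^{\omega_j/T_j}-1)^{-1}$. The ratio $\mathcal R$ of this power to the bound (7) satisfies

$$\mathcal R\ge\frac{\mathcal C}{1+\mathcal C}\left(1-\frac{\mu^2}{12}\right),\qquad\mu=\max_j\frac{\omega_j}{T_j}.\tag{10}$$

Thus $\mathcal R\to1$ when $\gamma_j\ll g\ll\omega_j\ll T_j$, while the ratio $\omega_a/\omega_b$ selects the efficiency. The prefactor in Eq. (7) cannot be lowered for any efficiency, temperature ratio or damping ratio.

Consider instead a cycle that, like the Otto cycle of Ref. [10], keeps one working mode in contact with one reservoir at a time. Let the damping rates during contact be at most $\gamma_a$ and $\gamma_b$, and let the hot contact last a fraction $f$ of the period. Equation (7) then holds with a conductance $K'$ that obeys

$$\frac1{K'}\ge\frac1{f\gamma_b}+\frac1{(1-f)\gamma_a}\ge\left(\frac1{\sqrt{\gamma_a}}+\frac1{\sqrt{\gamma_b}}\right)^2.$$

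This extends the classical optimum of Ref. [4] to a quantum upper bound, whatever the strokes. For equal rates, $K'\le K/2$. The modulated gap then approaches twice the power ceiling of any such cycle with the same efficiency.

As an illustration, Ref. [10] lists fundamental frequencies of 2.6 and 7.2 MHz, with $T_a=1$ mK and $T_b=10$ mK, so that $\mu\le0.125$. If $\mathcal C=100$, Eqs. (9) and (10) give $\eta\simeq64\%$ and $P>0.97P_{\max}$. Retuning to $\omega_a/\omega_b=0.29$ gives $\eta=71\%$, where the limiting curve stands at $0.995P_{\max}$. At $\eta=80\%$ it still stands at $0.86P_{\max}$.

*Quantum Refrigerator.* Now let $J_a>0$, and let $\zeta=J_a/|P|$ be the coefficient of performance. Inserting $J_b=-J_a(1+\zeta)/\zeta$ into Eq. (6) gives

$$J_a\le K(T_b-T_a)\,\frac{\zeta_{\rm C}-\zeta}{1+\zeta},\qquad\zeta_{\rm C}=\frac{T_a}{T_b-T_a}.\tag{11}$$

The figure of merit $\chi=\zeta J_a$ therefore obeys

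$$\chi\le K\left(\sqrt{T_b}-\sqrt{T_b-T_a}\right)^2.\tag{12}$$

The maximum lies at $\zeta=\sqrt{1+\zeta_{\rm C}}-1$, the value known from endoreversible refrigerators [18].

The same modulation refrigerates when $\omega_a/\omega_b<T_a/T_b$, with $\zeta=\omega_a/\nu$. Its cooling power reaches the fraction $\mathcal R$ of the bound (11), and Eq. (10) applies unchanged. Both refrigerator bounds are thus sharp in the same limit.

*Conclusion.* Within the Ohmic model, neither anharmonicity, entanglement, fast driving nor strong damping can take a quantum machine beyond the CA curve. A pair of Casimir-coupled membranes can approach that curve with a single modulation frequency.

Three qualifications apply. First, we show sharpness for $\gamma_j\ll T_j$. At stronger damping the bounds remain valid, but we do not claim that they are attained. Second, the general inequality is proved for every sufficiently small time step, so it holds in any continuum limit. Convergence of the slicing is taken as part of the definition of the model, and Sec. D does not need it. Third, Eq. (9) describes two ideal modes and omits losses in the actuators and in other membrane modes.

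## Supplemental Material

### A. Time-sliced reservoirs

Divide $\tau$ into an even number $N$ of steps of length $h$. We omit the contact index $j$ where possible. Each reservoir consists of Hermitian variables $q_1,\dots,q_N$, with

$$[q_k,q_{k+1}]=i,\qquad H_R=\frac1{4h}\sum_kq_k^2.\tag{S1}$$

Variables that are not neighbours commute. The reservoir starts in the Gibbs state of $H_R$.

The variable $q_k/h$ represents $\xi(kh)$. Its commutator is the central-difference form of $2i\delta'$. In a long chain its symmetrized spectrum is $\hat\omega\coth(\hat\omega/2T)$, where $\hat\omega=\sin(\omega h)/h\to\omega$.

With $c_k=c(kh)$, step $k$ is the unitary

$$U_k=\exp\Big[-\frac{ih}2\sum_jp_j^2\Big]\exp\Big[i\sum_j\big(c_{j,k}x_jq_{j,k}-\tfrac12c_{j,k}^2x_j^2\big)\Big]W_k.\tag{S2}$$

Here $W_k=1$ for odd $k$, and $W_k=e^{-2ihV(x,kh)}$ for even $k$. This is a Trotter splitting of the Caldeira–Leggett evolution, with its usual counterterm, in the interaction picture of the reservoirs.

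Let $x_k,p_k$ be the Heisenberg operators just before step $k$, and let $q_k$ denote the initial reservoir operators. Put $y_k=c_kx_k$, with the conventions $c_0=c_{N+1}=0$ and $x_0=x_1-hp_1$.

Only steps $k\pm1$ change the $k$th reservoir variable. It equals $B_k$ during step $k$ and $r_k$ at the end, where

$$B_k=q_k+y_{k-1},\qquad r_k=B_k-y_{k+1}.\tag{S3}$$

Let $f_k$ be the Heisenberg form of the impulse $W_k^\dagger pW_k-p$. It vanishes for odd $k$. Equation (S2) gives $p_{k+1}=p_k+f_k+c_k(B_k-y_k)$ and $x_{k+1}=x_k+hp_{k+1}$. Therefore

$$x_{k+1}-2x_k+x_{k-1}=hf_k+hc_k(B_k-y_k).\tag{S4}$$

Since $B_k-y_k=q_k-(y_k-y_{k-1})$, this is the difference form of Eq. (2). The heat is

$$Q=\frac1{4h}\sum_k\langle q_k^2-r_k^2\rangle.\tag{S5}$$

Define $\epsilon_k=hc_kc_{k+1}$, and take $h$ small enough that all $\epsilon_k<1$. We shall prove the exact inequality

$$\sum_j\lambda_j^2\frac{Q_j}{T_j}\le\Delta S+\sum_{j,k}\Big\{\lambda_j(\lambda_j-1)\epsilon_{j,k}-\ln\big[1+(\lambda_j-1)\epsilon_{j,k}\big]\Big\}.\tag{S6}$$

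Each summand is $(\lambda_j-1)^2\epsilon_{j,k}+O(h^2)$. For bounded, piecewise continuous $c_j$, we have $\sum_k\epsilon_{j,k}\to\Gamma_j$, so Eq. (5) follows as $h\to0$. The remainder is $O(h)$ per unit time, so the long-time limit may also be taken first.

### B. Conditional entropy and estimation error

For $0<u<1$, define the positive form

$$(X,Y)_u=u\langle XY^\dagger\rangle+(1-u)\langle Y^\dagger X\rangle.\tag{S7}$$

**Lemma.** Let $O$ consist of $n$ bosonic modes with canonical quadratures $R_1,\dots,R_{2n}$, and let $F$ be any other quantum system. For each $u$, choose operators $\phi_1,\dots,\phi_{2n}$ on $F$. Let $G_u$ be the Gram matrix of the errors $X_i=R_i-\phi_i$ in the form (S7). For any joint state with finite entropies and second moments,

$$S(O|F)\le n+\frac12\int_0^1du\,\ln\det G_u.\tag{S8}$$

When $F$ is bosonic and the $\phi_i$ are the best linear estimators, this is the known Gaussian extremality of conditional entropy [19]. We need it for arbitrary $\phi_i$.

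*Proof.* Let $\Pi_i$ generate displacements of $O$, with $i[\Pi_l,R_i]=\delta_{il}$. Displace each quadrature by independent Gaussian noise of variance $s$. Call the resulting state $\rho_s$ and its eigenvalues $w_m$. It obeys $\partial_s\rho_s=-\frac12\sum_i[\Pi_i,[\Pi_i,\rho_s]]$, which gives the quantum de Bruijn identity [20,21],

$$\frac{dS(\rho_s)}{ds}=\frac12\sum_{i,m,m'}|(\Pi_i)_{mm'}|^2\,(w_m-w_{m'})\ln\frac{w_m}{w_{m'}}.$$

In the state $\rho_s$, define $L_l$ by $(X,L_l)_u=\langle i[\Pi_l,X]\rangle$ for all $X$. Let $I_u$ be the Gram matrix of the $L_l$. In the eigenbasis of $\rho_s$,

$$\operatorname{tr}I_u=\sum_{i,m,m'}\frac{|(\Pi_i)_{mm'}|^2(w_m-w_{m'})^2}{uw_m+(1-u)w_{m'}}.$$

Integration over $u$ shows that $dS/ds=\frac12\int_0^1\operatorname{tr}I_u\,du$.

The $\phi_i$ commute with the $\Pi_l$. Hence $(X_i,L_l)_u=\delta_{il}$, and the Gram matrix of the $X_i$ in $\rho_s$ is $G_u+s$. Positivity of the joint Gram matrix of the $X_i$ and $L_l$ gives $I_u\ge(G_u+s)^{-1}$. Integrating over $s$,

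$$S(\rho_s)-S(\rho_0)\ge\frac12\int_0^1du\,\ln\frac{\det(G_u+s)}{\det G_u}\ge n\ln s-\frac12\int_0^1du\,\ln\det G_u.$$

A mode whose quadrature variances have mean $v$ has entropy at most $1+\ln v$. Subadditivity therefore gives $S(\rho_s)\le S(F)+n(1+\ln s)+o(1)$ as $s\to\infty$. Combining the two estimates proves (S8). ∎

We also need two identities for a thermal reservoir. A normal mode of frequency $\omega$ has a Gram matrix with eigenvalues $\bar n+u$ and $\bar n+1-u$. Moreover,

$$1+\int_0^1\ln(\bar n+u)\,du=(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n,\qquad\int_0^1\frac{du}{\bar n+u}=\frac\omega T.$$

For even $N$, the commutator matrix of (S1) has determinant of modulus one, and so does the transformation to normal modes. The reservoir entropy $S_R$ and the matrix $(C_u)_{kl}=(q_k,q_l)_u$ thus obey

$$S_R=\frac N2+\frac12\int_0^1du\,\ln\det C_u,\qquad\int_0^1du\,C_u^{-1}=\frac{\mathbb 1}{2hT}.\tag{S9}$$

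### C. Proof of the finite-time inequality

**Step 1: splitting the entropy.** For odd $k$, let $\mathcal A_k$ consist of the machine and the variables $q_k,\dots,q_N$ of every reservoir. Thus $\mathcal A_{N+1}$ is the machine alone. The pair

$$q_k,\qquad q_{k+1}+q_{k+3}+\dots+q_N$$

is canonical and commutes with $\mathcal A_{k+2}$. Taking one such pair from each reservoir defines an $n$-mode system $O_k$, with $\mathcal A_k=O_k\otimes\mathcal A_{k+2}$.

Steps $k$ and $k+1$ act unitarily within $\mathcal A_k$ and preserve its entropy. The chain rule therefore telescopes to

$$\sum_jS_{R,j}-\Delta S=\sum_{k\ \rm odd}S(O_k|\mathcal A_{k+2}),\tag{S10}$$

where each term on the right is evaluated just after step $k+1$.

**Step 2: choosing the estimators.** For each contact, define

$$z_k=(1-\lambda)q_k+\lambda r_k.$$

Fix an odd $k$. Let $\mathcal F$ be the set of Heisenberg operators of $\mathcal A_{k+2}$ just after step $k+1$. It contains the following:

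- The operators $x_{k+2}$ and $p_{k+2}$, and hence $x_{k+1}=x_{k+2}-hp_{k+2}$.
- The impulse $f_{k+1}$. Indeed, $W^\dagger pW-p$ commutes with all positions, so conjugation by $U_{k+1}$ leaves it an operator of the machine alone.
- Every $q_l$ with $l\ge k+2$, by (S3).
- Every later $x_l$, since the later steps act within $\mathcal A_{k+2}$.

In particular, $z_l\in\mathcal F$ for all $l\ge k+2$ and all contacts.

Write $X\simeq Y$ if $X-Y\in\mathcal F$. For each contact, the quadratures of $O_k$ are $\simeq B_k$ and $\simeq B_{k+1}$. Apply (S4) at $k+1$, and then at $k$, where $f_k=0$. This gives

$$x_k\simeq hc_{k+1}B_{k+1},\qquad x_{k-1}\simeq hc_kB_k+(2-hc_k^2)\,hc_{k+1}B_{k+1}.$$

By (S3),

$$\begin{pmatrix}z_k\\z_{k+1}\end{pmatrix}\simeq\begin{pmatrix}\alpha_k&*\\0&\alpha_{k+1}\end{pmatrix}\begin{pmatrix}B_k\\B_{k+1}\end{pmatrix},\qquad\alpha_k=1+(\lambda-1)\epsilon_{k-1}>0,\tag{S11}$$

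where $*$ is a number.

Subtract from $z_k$ and $z_{k+1}$ their orthogonal projections, in the form (S7), onto the span of all $z_{j,l}$ with $l\ge k+2$. Then multiply by the inverse of the triangular matrix in (S11). The resulting operators have the form $R_i-\phi_i$ with $\phi_i\in\mathcal F$, so the Lemma applies to them.

**Step 3: summing over time.** Let $Z_u$ be the Gram matrix of all $nN$ operators $z_{j,k}$. By Gram–Schmidt orthogonalization, $\det Z_u$ is the product over odd $k$ of the Gram determinants of the projection residuals. Equations (S8), (S10) and (S11) give

$$\sum_jS_{R,j}-\Delta S\le\frac{nN}2+\frac12\int_0^1du\,\ln\det Z_u-\sum_{j,k}\ln\alpha_{j,k}.$$

Insert (S9), and use $\ln\det Z-\ln\det C\le\operatorname{tr}(C^{-1}Z-\mathbb 1)$ with $C=\bigoplus_jC_{u,j}$. Writing $Z_{u,j}$ for the diagonal blocks of $Z_u$, we obtain

$$-\Delta S\le\frac12\sum_j\int_0^1du\,\big[\operatorname{tr}(C_{u,j}^{-1}Z_{u,j})-N\big]-\sum_{j,k}\ln\alpha_{j,k}.\tag{S12}$$

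**Step 4: evaluating the trace.** Consider one contact. The evolution is unitary, so the $r_k$ have the same commutators as the $q_k$. Hence $(r_k,r_l)_u-(q_k,q_l)_u$ does not depend on $u$. By (S5), the trace of this matrix is $-4hQ$. With (S9),

$$\int_0^1du\,\operatorname{tr}\big[C_u^{-1}(r,r)_u\big]=N-\frac{2Q}T.\tag{S13}$$

For the cross terms, we use Gaussian integration by parts in the initial reservoir state:

$$(r_k,q_l)_u=\sum_mD_{km}\,(q_m,q_l)_u,\qquad D_{km}=\left\langle\frac{\partial r_k}{\partial q_m}\right\rangle.$$

The derivative refers to a c-number shift of $q_m$. For an exponential of the $q$'s, this identity follows from the Gaussian characteristic function, separately for each ordering. It extends to general operators by linearity, because the machine is initially independent of the reservoir.

Neither $x_{k-1}$, $x_k$ nor $f_k$ depends on $q_k$. Equation (S4) therefore gives $\partial x_{k+1}/\partial q_k=hc_k$, and so $D_{kk}=1-\epsilon_k$ for every potential. Consequently,

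$$\operatorname{tr}\big[C_u^{-1}(r,q)_u\big]=\operatorname{tr}D=N-\sum_k\epsilon_k.\tag{S14}$$

Expanding $z=(1-\lambda)q+\lambda r$ and using (S13) and (S14),

$$\frac12\int_0^1du\,\big[\operatorname{tr}(C_u^{-1}Z_u)-N\big]=-\lambda^2\frac QT+\lambda(\lambda-1)\sum_k\epsilon_k.$$

Substitution into (S12), with $\epsilon_0=\epsilon_N=0$, proves (S6). ∎

### D. Harmonic machines without slicing

Consider $\ddot x+\gamma\dot x+\mathsf V(t)x=\sqrt\gamma\,\xi$, with constant $\gamma=\operatorname{diag}(\gamma_j)$. Let $\mathsf V$ be real, symmetric and bounded, with period $2\pi/\nu$. Assume that all homogeneous solutions decay. We use the Floquet description of driven linear networks [22].

For $0<\omega<\nu$, let $\Omega=\operatorname{diag}(\omega+m\nu)_{m\in\mathbb Z}$, and define

$$L_\gamma=-\Omega^2-i\gamma\Omega+\mathsf V,\qquad A=2i\sqrt\gamma\,\Omega L_\gamma^{-1}\sqrt\gamma.$$

The operator $A$ is Hilbert–Schmidt, since $\Omega L_\gamma^{-1}$ decays as $\Omega^{-1}$. The outgoing field is $\xi-2\sqrt\gamma\,\dot x=(1+A)\xi$. From $L_\gamma^\dagger-L_\gamma=2i\gamma\Omega$, we find

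$$(1+A)\,\Omega\,(1+A)^\dagger=\Omega.\tag{S15}$$

Write $\operatorname{Tr}_j=\int_0^\nu\frac{d\omega}{2\pi}\operatorname{tr}_j$, where $\operatorname{tr}_j$ sums over the sidebands of contact $j$. Let $\Theta$ equal $\Omega\coth(\Omega/2T_j)$ on that contact. The heat current is the incoming minus the outgoing energy flux,

$$J_j=\tfrac14\operatorname{Tr}_j\big[\Theta-(1+A)\Theta(1+A)^\dagger\big].$$

By (S15), we may replace $\Theta$ here by $C_u=\Theta+(2u-1)\Omega$. This operator is positive and diagonal, and $\int_0^1C_u^{-1}du=1/2T_j$.

A unit impulse raises the velocity by one, so the causal kernel of $A_{jj}$ starts at $-2\gamma_j$. This gives the sum rule $\operatorname{Tr}_j(A+A^\dagger)=-2\gamma_j$. With $A_u=C_u^{-1/2}AC_u^{1/2}$, we obtain

$$\frac{J_j}{T_j}=\gamma_j-\frac12\int_0^1du\,\operatorname{Tr}_jA_uA_u^\dagger.\tag{S16}$$

Let $\Lambda=\operatorname{diag}(\lambda_j)$, and consider the regularized determinant $\mathcal D(\omega)=\det_2(1+\Lambda A)$. Replacing $A$ by $A_u$ leaves it unchanged, as one sees from finite truncations. Carleman's inequality, $|\det_2(1+M)|^2\le\exp\operatorname{tr}MM^\dagger$ [23], then yields

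$$\sum_j\lambda_j^2\operatorname{Tr}_jA_uA_u^\dagger\ge\int_0^\nu\frac{d\omega}{2\pi}\ln|\mathcal D|^2.$$

The function $\mathcal D$ has period $\nu$. It is analytic for $\operatorname{Im}\omega\ge0$ by stability, and it tends to one as $\operatorname{Im}\omega\to\infty$. Furthermore, $\mathcal D=\det_2(L_{\gamma'}L_\gamma^{-1})$, with $\gamma'=(1-2\Lambda)\gamma$. Its zeros in the upper half-plane are therefore the Floquet frequencies $\omega_l'$ of the network with damping $\gamma'$, counted with multiplicity.

Jensen's formula in the variable $e^{2\pi i\omega/\nu}$ gives

$$\int_0^\nu\frac{d\omega}{2\pi}\ln|\mathcal D|^2=2\sum_{\operatorname{Im}\omega_l'>0}\operatorname{Im}\omega_l'\ \ge\ 2\sum_l\operatorname{Im}\omega_l'=2\sum_j(2\lambda_j-1)\gamma_j.$$

The last equality is Liouville's formula: the growth rates sum to $-\operatorname{tr}\gamma'$. Inserting this into (S16),

$$\sum_j\lambda_j^2\,\frac{J_j}{T_j}\le\sum_j(\lambda_j-1)^2\gamma_j.$$

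Optimization over the $\lambda_j$ gives Eq. (6). ∎

### E. Currents of the modulated-gap machine

We absorb the static Casimir shifts into the $\omega_j$. We also take $\omega_b\ne3\omega_a$, so that the modulation does not parametrically amplify mode $a$. The excluded frequency ratio can be approached arbitrarily closely.

Scale $\gamma_j$, $\kappa_0$ and $\kappa_1$ by a common factor that tends to zero, at fixed frequencies and temperatures. In this standard weak-coupling limit, only the resonant interaction $g(a^\dagger b+b^\dagger a)$ survives in the rotating frame. The occupations $n_j$ and the phonon current $\Phi=ig\langle b^\dagger a-a^\dagger b\rangle$ obey

$$\dot n_a=\gamma_a(\bar n_a-n_a)+\Phi,\qquad\dot n_b=\gamma_b(\bar n_b-n_b)-\Phi,$$

$$\dot\Phi=2g^2(n_b-n_a)-\tfrac12(\gamma_a+\gamma_b)\Phi.$$

The stationary solution is

$$\Phi=\frac{\mathcal C}{1+\mathcal C}\,K(\bar n_b-\bar n_a).$$

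To leading order, $J_b=\omega_b\Phi$ and $J_a=-\omega_a\Phi$, which gives Eq. (9).

At $\eta=1-\omega_a/\omega_b$, the bound (7) equals $K\nu(T_b/\omega_b-T_a/\omega_a)$. At $\zeta=\omega_a/\nu$, the bound (11) equals $K\omega_a(T_a/\omega_a-T_b/\omega_b)$. In both cases,

$$\mathcal R=\frac{\mathcal C}{1+\mathcal C}\,\frac{\bar n_b-\bar n_a}{T_b/\omega_b-T_a/\omega_a}.$$

The derivative of $\bar n$ with respect to $T/\omega$ is $(v/\sinh v)^2\ge1-v^2/3$, where $v=\omega/2T$. Between the two modes, $v\le\mu/2$. The mean value theorem now gives Eq. (10). ∎
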